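\documentclass[12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{construction}[equation]{Construction}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbb{U}_1}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Homeo}{Homeo}

\title{Indiscrete pushouts of topological groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Given two Hausdorff topological groups with a common closed subgroup $A$, one
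can ask whether their amalgamated free product is Hausdorff. We show that
discreteness, local compactness and commutativity of $A$ are all insufficient.
Every non-compact locally compact group is the amalgamated subgroup of a pushout
whose topology is indiscrete. So is every abelian group that is not precompact,
every non-compact closed subgroup of $S_\infty$, and every Polish group that is
not Roelcke precompact. When $A$ is Polish, both factors can be taken to be the
isometry group of the Urysohn sphere. The proof uses a \emph{rescaling
construction}, which turns any failure of an overgroup to induce the Roelcke
proximity of $A$ into a total collapse. We also exhibit two topologically
similar elements of $S_\infty$ that are not conjugate in any larger
topological group.
\end{abstract}
\maketitle

\section{Introduction}

Suppose that a topological group $A$ is a closed subgroup of two Hausdorff
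groups $G$ and $H$, and form the pushout
\[
\begin{tikzcd}
A \arrow[r, hook] \arrow[d, hook] & H \arrow[d]\\
G \arrow[r] & G \ast_A H
\end{tikzcd}
\]
among all topological groups. Its underlying group is the usual amalgamated free
product, and its topology is the finest group topology for which the maps from
$G$ and $H$ are continuous. For discrete groups, the normal form theorem says
that nothing is lost in this process. In general, a neighbourhood of the
identity has to contain long products of conjugates of small elements, and
cancellation in these products may produce elements that ought to be large. The
basic problem of the subject is to decide when $G \ast_A H$ is Hausdorff.

Graev~\cite{graev} proved that it is Hausdorff when $A$ is trivial, and Khan and
Morris~\cite{khan-morris} when $A$ is central in both factors. Following work of
Katz and Morris~\cite{katz-morris}, Nickolas~\cite{nickolas} proved it when $G$
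and $H$ are $k_\omega$-groups. Slutsky~\cite{slutsky} treated groups with
two-sided invariant metrics that agree on $A$. Apart from Graev's theorem, each
of these results restricts the factors or the position of $A$ inside them.

Some hypothesis is needed, by Uspenskij's solution of the epimorphism
problem~\cite{epi}. He showed that the inclusion of a point stabiliser $A$ in a
suitable homeomorphism group $G$ is an epimorphism of Hausdorff groups, so that
$G \ast_A G$ is not Hausdorff. In that example $A$ is far from being locally
compact or abelian, and $G$ survives as the largest Hausdorff quotient of the
pushout. This leaves the problem of whether a hypothesis on $A$ \emph{alone}
suffices. Can one always amalgamate over a discrete subgroup, a locally compact
subgroup, or an abelian subgroup? To our knowledge this was open even for
$A = \Z$.

We answer these questions in the negative. Say that $A$ is \emph{collapsing} if
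it is a closed subgroup of Hausdorff groups $G$ and $H$ such that $G \ast_A H$
is non-trivial and indiscrete. Our main result, Theorem~\ref{main}, implies that
\begin{center}
\emph{every locally compact group that is not compact is collapsing.}
\end{center}
The same holds for every abelian group that is not precompact, every non-compact
closed subgroup of $S_\infty$, and every Polish group that is not Roelcke
precompact. If $A$ is any group that is not precompact, then $A \times \Z/2$ is
collapsing. We do not obtain a classification of all collapsing groups: our
method says nothing about precompact groups, and it leaves a residual class
described in Section~\ref{outlook}.

The obstruction concerns pairs of subsets $P, Q \subseteq A$. It can happen that
elements of $P$ are carried into $Q$ by multiplying on both sides by arbitrarily
small elements of $H$, although small elements of $A$ cannot do this. In other
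words, $H$ need not induce the Roelcke proximity of $A$. That subgroups do not
inherit the Roelcke uniformity is well known; see the introduction
of~\cite{minimal}. On its own, it only shows that certain functions on $A$ have
no uniformly continuous extension to $H$.

The \emph{rescaling construction} amplifies this defect. We let $A$ act on a
homogeneous metric space so that, for each dyadic $t$, there is a region which
$P$ displaces by $t$ and $Q$ displaces by $2t$. Let $G$ be the isometry group of
the space. A continuous length function on $G \ast_A H$ cannot separate $P$ from
$Q$, and so by homogeneity it cannot tell displacement by $t$ from displacement
by $2t$. Doubling finitely many times, we find that displacement by the full
diameter has arbitrarily small length. It follows that the length function
vanishes on $G$.

\subsection*{Outline}
\begin{itemize}
\item Section~\ref{preliminaries} fixes terminology and states the results we
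quote on Urysohn spaces and step functions.
\item Section~\ref{rescaling} contains the rescaling construction and the
resulting criterion for a group to be collapsing.
\item Section~\ref{escaping} builds overgroups to which the criterion applies.
\item Section~\ref{collapsing} proves the main theorem.
\item Section~\ref{conjugacy} gives an explicit example for $A = \Z$ and draws
consequences for conjugacy.
\item Section~\ref{outlook} lists the cases that we leave undecided.
\end{itemize}

\section{Preliminaries}\label{preliminaries}

All topological groups other than pushouts are assumed to be Hausdorff.
Subgroups carry the subspace topology, and `neighbourhood' means neighbourhood
of the identity unless another point is named. A group $A$ is \emph{precompact}
if for every neighbourhood $V$ there is a finite set $F$ with $A = FV$. It is
\emph{Roelcke precompact} if for every $V$ there is a finite $F$ with $A = VFV$.

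Let $A$ be a subgroup of $G$ and of $H$. A \emph{compatible pair} consists of
continuous homomorphisms $f : G \to K$ and $f' : H \to K$ into a Hausdorff group
which agree on $A$. By considering the quotient of $G \ast_A H$ by the closure
of the identity, we see that $G \ast_A H$ is indiscrete if and only if every
compatible pair is trivial.

\subsection*{Length functions}
A \emph{length function} on a topological group is a continuous function $\ell$
with values in $[0,\infty)$ such that $\ell(1) = 0$, $\ell(x^{-1}) = \ell(x)$
and $\ell(xy) \le \ell(x) + \ell(y)$. For every neighbourhood $U$ there is a
length function $\ell \le 1$ which equals $1$ outside $U$; see
\cite[Section 2]{minimal}. In particular, an element on which all length
functions vanish is the identity.

Given a compatible pair and a length function $\norm{\cdot}$ on $K$, we apply
$\norm{\cdot}$ to words in $G$ and $H$ without writing $f$ and $f'$.

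\begin{definition}
Subsets $P$ and $Q$ of a topological group $H$ are \emph{near in $H$} if $Q$
meets $VPV$ for every neighbourhood $V$ in $H$. Otherwise they are \emph{apart
in $H$}.
\end{definition}

This is the proximity relation of the Roelcke uniformity. Near sets are
non-empty, and they remain near in any larger group. The following lemma is the
only place where the two factors of a pushout interact. Its proof is of the kind
familiar from the Mautner phenomenon.

\begin{lemma}\label{transfer}
Let $A$ be a subgroup of $G$ and of $H$, and let $P, Q \subseteq A$ be near in
$H$. Fix a compatible pair and a length function $\norm{\cdot}$ on its codomain.
For all $\gamma, \gamma' \in G$ and $\varepsilon > 0$, there are $p \in P$ and
$q \in Q$ with
\[
\norm{\gamma' q \gamma} \le \norm{\gamma' p \gamma} + \varepsilon.
\]
\end{lemma}
\begin{proof}
The set $V$ of $v \in H$ with $\norm{\gamma' v \gamma'^{-1}} < \varepsilon/2$
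and $\norm{\gamma^{-1} v \gamma} < \varepsilon/2$ is a neighbourhood in $H$.
Hence $q = vpw$ for some $p \in P$, $q \in Q$ and $v, w \in V$. Now use
\[
\gamma' q \gamma
= (\gamma' v \gamma'^{-1})(\gamma' p \gamma)(\gamma^{-1} w \gamma). \qedhere
\]
\end{proof}

\subsection*{Urysohn spaces}
We give the isometry group $\Iso(M)$ of a metric space the topology of pointwise
convergence. We call a metric space \emph{Urysohn} if it is complete of diameter
$1$, it contains every finite metric space of diameter at most $1$, and every
isometry between finite subsets extends to an isometry of the whole space. These
are the complete $\omega$-homogeneous Urysohn spaces of~\cite{minimal}. Up to
isometry there is exactly one separable Urysohn space, the Urysohn sphere $\U$.

We use the following results of Uspenskij~\cite{minimal}. Part (ii) builds on a
construction of Kat\v{e}tov~\cite{katetov}.

\begin{theorem}[Uspenskij]\label{uspenskij}
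\leavevmode
\begin{enumerate}[(i)]
\item Every topological group embeds in $\Iso(M)$ for a metric space $M$ of
diameter at most $1$. If the group is second countable, $M$ can be taken
separable.
\item Every metric space $M$ of diameter at most $1$ is a subspace of a Urysohn
space $X$ for which there is a continuous homomorphism $\Iso(M) \to \Iso(X)$
sending each isometry to an extension of itself. If $M$ is separable, one can
take $X = \U$.
\item If $X$ is Urysohn, then $\Iso(X)$ is Roelcke precompact and topologically
simple.
\end{enumerate}
\end{theorem}

Thus every topological group embeds in $\Iso(X)$ for some Urysohn space $X$, and
every second countable group embeds in $\Iso(\U)$. The group $\Iso(X)$ is not
abelian, since it realises every permutation of an equilateral triple.

\subsection*{Step functions}
For a topological group $G$, let $G^\bullet$ be the group of functions
$[0,1) \to G$ that are constant on the pieces of a finite partition into
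intervals $[s,t)$. Give it the topology defined by the length functions
\[
\hat\ell(x) = \int_0^1 \ell(x(t))\,dt,
\]
where $\ell$ ranges over the bounded length functions on $G$. Hartman and
Mycielski~\cite{hm} showed that $G^\bullet$ is a path-connected topological
group in which the constant functions form a closed copy of $G$. If $G$ is
second countable, then $G^\bullet$ is separable: take rational break points and
values in a countable dense set.

\section{The rescaling construction}\label{rescaling}

Throughout this section, $P$ and $Q$ are non-empty subsets of a topological
group $A$ which are apart in $A$. We first express this fact in terms of
distances, and then reproduce those distances at every dyadic scale.

\begin{construction}\label{two-orbits}
Choose a neighbourhood $V$ in $A$ with $VPV \cap Q = \emptyset$, and a length
function $\ell \le 1$ which equals $1$ outside $V$. Define
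$\varphi : A \to [1,2]$ by
\[
\varphi(a) = 1 + \min\bigl(1,\ \inf\{\ell(v) + \ell(w) : v, w \in A,\
a \in vPw\}\bigr).
\]
Then $\varphi = 1$ on $P$, $\varphi = 2$ on $Q$, and
\begin{equation}\label{lipschitz}
|\varphi(vaw) - \varphi(a)| \le \ell(v) + \ell(w).
\end{equation}
On $Y = A \times \{0,1\}$, define a symmetric function $\rho$ by
\[
\rho\bigl((a,i),(b,i)\bigr) = \ell(a^{-1}b), \qquad
\rho\bigl((a,0),(b,1)\bigr) = \varphi(b^{-1}a).
\]
This is a pseudometric. Indeed, consider a triangle that meets both copies of
$A$. Two of its sides join different copies. They have length at least $1$, and
by \eqref{lipschitz} they differ by at most the third side, which has length at
most $1$.

Left translation is an isometric action of $A$ on $Y$ with continuous orbit
maps. The points $y_0 = (1,0)$ and $y_1 = (1,1)$ satisfy
$\rho(a y_0, y_1) = \varphi(a)$.
\end{construction}

\begin{construction}[The rescaling construction]\label{rescale}
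For $j \ge 1$, let $M_j$ be the metric space associated with the pseudometric
\[
\bigl((u,y),(u',y')\bigr) \mapsto
\min\bigl(1,\ d(u,u') + 2^{-j}\rho(y,y')\bigr)
\]
on $\U \times Y$. The group $A$ acts on $M_j$ through the second factor. By
Theorem~\ref{uspenskij}~(i), choose also a space $M_0$ of diameter at most $1$
and an embedding $A \to \Iso(M_0)$. Let $M$ be the disjoint union of the $M_j$
for $j \ge 0$, with different pieces at distance $1$.

Let $X \supseteq M$ be a Urysohn space as in Theorem~\ref{uspenskij}~(ii), and
put $G = \Iso(X)$. The continuous homomorphism $A \to \Iso(M) \to G$ is an
embedding, as one sees by restricting to $M_0$. If $A$ is second countable, then
$M$ can be taken separable and $X = \U$.
\end{construction}

For a finite set $F \subseteq X$, write $G_F$ for its pointwise stabiliser. For
$0 < t \le 1$, put
\[
E(F,t) = \bigl\{ g \in G : d(gx,y) = \min(1,\ d(x,y) + t)
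\text{ for all } x, y \in F \bigr\}.
\]
We think of these as the isometries that displace $F$ by $t$. Recording an
isometry by the numbers $d(gx,y)$ is the idea behind Uspenskij's description of
the Roelcke compactification of $G$~\cite{minimal}, and the next lemma is an
easy instance of it.

\begin{lemma}\label{double-coset}
If $g, g' \in E(F,t)$, then $g' \in G_F\, g\, G_F$.
\end{lemma}
\begin{proof}
The sets $F$ and $gF$ are disjoint, and the map $F \cup gF \to F \cup g'F$ given
by $x \mapsto x$ and $gx \mapsto g'x$ preserves distances. Extend it to
$v \in G$. Both $v$ and $w = g^{-1}v^{-1}g'$ lie in $G_F$, and $g' = vgw$.
\end{proof}

\begin{lemma}\label{realise}
For every finite $F \subseteq X$ and $j \ge 1$, there are
$\gamma, \gamma' \in G$ with
\[
\gamma' P \gamma \subseteq E(F, 2^{-j}) \quad\text{and}\quad
\gamma' Q \gamma \subseteq E(F, 2^{-(j-1)}).
\]
\end{lemma}
\begin{proof}
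Choose an isometric embedding $e : F \to \U$. For $i = 0, 1$, the map
$x \mapsto (e(x), y_i)$ embeds $F$ isometrically in $M_j \subseteq X$, so it
extends to some $\gamma_i \in G$. For $a \in A$ and $x, y \in F$ we have
\[
d(\gamma_1^{-1} a \gamma_0 x, y) = d(a \gamma_0 x, \gamma_1 y)
= \min\bigl(1,\ d(x,y) + 2^{-j}\varphi(a)\bigr).
\]
Take $\gamma = \gamma_0$ and $\gamma' = \gamma_1^{-1}$.
\end{proof}

\begin{lemma}\label{kill}
Let $G$ be given by Construction~\ref{rescale}, and let $H \supseteq A$ be a
topological group in which $P$ and $Q$ are near. Then $f : G \to K$ is trivial
for every compatible pair $(f, f')$.
\end{lemma}
\begin{proof}
Fix a length function $\norm{\cdot}$ on $K$, an element $u \in G$, and
$\eta > 0$. It suffices to show that $\norm{u} \le 10\eta$.

By continuity, there are a finite set $F_0 \subseteq X$ and an integer $n \ge 1$
such that $\norm{g} \le \eta$ whenever $d(gx,x) \le 2^{-n}$ for all $x \in F_0$.
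Again by continuity, there is a finite set $F \supseteq F_0 \cup u^{-1}F_0$ such
that $\norm{g} \le \eta/n$ for all $g \in G_F$. The sets $E(F,2^{-j})$ for
$j \ge 0$ are non-empty by Lemma~\ref{realise}. Put
\[
s_j = \sup\{\norm{g} : g \in E(F, 2^{-j})\}.
\]
An element of $E(F,2^{-n})$ moves each point of $F_0$ by $2^{-n}$, so
$s_n \le \eta$.

Let $1 \le j \le n$, and take $\gamma, \gamma'$ from Lemma~\ref{realise}. By
Lemma~\ref{transfer}, there are $p \in P$ and $q \in Q$ with
\[
\norm{\gamma' q \gamma} \le \norm{\gamma' p \gamma} + \eta/n \le s_j + \eta/n.
\]
By Lemma~\ref{double-coset}, the set $E(F,2^{-(j-1)})$ is contained in
$G_F\, \gamma' q \gamma\, G_F$. Hence $s_{j-1} \le s_j + 3\eta/n$. Adding these
$n$ inequalities gives $s_0 \le 4\eta$.

Now pick $g \in E(F,1)$, so that $\norm{g} \le 4\eta$. For $x, y \in F_0$ we
have $d(ugx,y) = d(gx, u^{-1}y) = 1$. Thus both $g$ and $ug$ lie in $E(F_0,1)$,
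and Lemma~\ref{double-coset} gives $\norm{ug} \le \norm{g} + 2\eta \le 6\eta$.
We conclude that $\norm{u} \le \norm{ug} + \norm{g} \le 10\eta$.
\end{proof}

\begin{remark}
The order of the choices matters. The number $n$ of doublings is fixed before
$F$ is chosen, so the error in each doubling can be made small compared with
$1/n$. The factor $\U$ in $M_j$ is what lets Lemma~\ref{realise} handle an
arbitrary $F$.
\end{remark}

\begin{theorem}\label{criterion}
Let $A$ be a topological group with subsets $P$ and $Q$ that are apart in $A$
but near in some topological group $H_0 \supseteq A$. Then $A$ is collapsing. If
$A$ is Polish and $H_0$ is second countable, then both factors of the indiscrete
pushout can be taken to be $\Iso(\U)$.
\end{theorem}
\begin{proof}
Take $G$ from Construction~\ref{rescale}, and embed $H_0$ in the isometry group
$H$ of a Urysohn space. Let $(f,f')$ be a compatible pair. Then $f$ is trivial
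by Lemma~\ref{kill}, so the kernel of $f'$ contains $A$. The group $A$ is
non-trivial, since $P$ and $Q$ are disjoint and non-empty. As $H$ is
topologically simple, $f'$ is trivial too. Thus $G \ast_A H$ is indiscrete.

A Polish or locally compact subgroup of a topological group is closed, so for
such $A$ we are done. If $A$ is Polish and $H_0$ is second countable, both
Urysohn spaces can be taken to be $\U$.

For general $A$, we modify the factors to make $A$ closed. Put
$G' = \{x \in G^\bullet : x(0) \in A\}$, and define $H'$ in the same way. Then
$G'$ is dense in $G^\bullet$, and $A = G \cap G'$ is closed in $G'$. Consider a
compatible pair $(f,f')$ for $G'$ and $H'$. After replacing its codomain by the
Ra\u{\i}kov completion, we can extend it to $G^\bullet$ and $H^\bullet$. By the
first paragraph, the extensions are trivial on $G$ and $H$.

For an interval $I = [s,t)$ and $h \in G$, let $h_I \in G^\bullet$ equal $h$ on
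$I$ and $1$ elsewhere. For $g \in G$ we have $[g,h]_I = [g,h_I] \in \ker f$. So
the continuous homomorphism $h \mapsto f(h_I)$ has abelian image, and it is
trivial because $G$ is topologically simple and not abelian. The elements $h_I$
generate $G^\bullet$, so $f$ is trivial. The same argument applies to $f'$, and
therefore $G' \ast_A H'$ is indiscrete.
\end{proof}

\section{Escaping sets}\label{escaping}

To apply Theorem~\ref{criterion}, we need a way of making two given sets near.
We show that this is possible whenever both sets go to infinity in the following
sense.

\begin{definition}
A subset $P$ of a topological group $A$ is \emph{escaping} if there is a
neighbourhood $U$ such that $P \not\subseteq FUF$ for every finite
$F \subseteq A$. We say that $U$ \emph{witnesses} this.
\end{definition}

For the rest of this section, let $P$ and $Q$ be escaping subsets of $A$. Any
smaller neighbourhood is again a witness, so we can fix a common witness $U$. We
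construct a locally compact space in which elements of $P$ and of $Q$ move any
given compact set off itself.

\begin{construction}\label{bumps}
Choose a length function $\ell_0 \le 1$ on $A$ which equals $1$ outside $U$.
Choose a set $\mathcal N$ of length functions with $\ell_0 \le \ell \le 1$ such
that the sets $\{\ell < r\}$, for $\ell \in \mathcal N$ and $r > 0$, form a base
of neighbourhoods. If $A$ is second countable, take $\mathcal N$ to have one
element. Write $B = A^\bullet$. For $g \in B$, define
\[
z_g : B \times \mathcal N \to [0,\tfrac12], \qquad
z_g(x,\ell) = \max\bigl(0,\ \tfrac12 - \hat\ell(x^{-1}g)\bigr).
\]
Let $Z$ be the closure of $\{z_g : g \in B\} \cup \{0\}$ in the product
topology. It is compact Hausdorff, so $L = Z \setminus \{0\}$ is locally
compact. Every $z \in Z$ satisfies
\begin{equation}\label{equicontinuous}
|z(x,\ell) - z(y,\ell)| \le \hat\ell(x^{-1}y).
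\end{equation}
Set $(gz)(x,\ell) = z(g^{-1}x,\ell)$. Since $g z_h = z_{gh}$, this defines an
action of $B$ on $Z$ fixing $0$. It is jointly continuous by
\eqref{equicontinuous}.

Let $S$ be the quotient of $Z \times Z$ obtained by collapsing
$(Z \times \{0\}) \cup (\{0\} \times Z)$ to a point $\infty$. Equivalently, $S$
is the one-point compactification of $L \times L$. Put $H_0 = \Homeo(S)$, with
the topology of uniform convergence. The diagonal action gives a continuous
homomorphism $A \to H_0$.

This homomorphism is an embedding. Indeed, if the image of a net $(a_i)$ tends
to the identity, then $z_{a_i} \to z_1$. Evaluating at $(1,\ell)$ gives
$\ell(a_i) \to 0$ for all $\ell \in \mathcal N$. If $A$ is second countable,
then by \eqref{equicontinuous} the points of $Z$ are separated by countably many
coordinates. In that case $S$ is metrisable and $H_0$ is Polish.
\end{construction}

\begin{lemma}\label{displace}
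For every compact $D \subseteq L$, there are $p \in P$ and $q \in Q$ with
$pD \cap D = qD \cap D = \emptyset$.
\end{lemma}
\begin{proof}
Cover $D$ by finitely many open sets $\{z : z(x_i,\ell_i) > 0\}$, indexed by
$1 \le i \le m$. Let $F \subseteq A$ be the finite set consisting of the values
of the step functions $x_i$ and their inverses. We claim that
$aD \cap D \ne \emptyset$ implies $a \in FUF$, which proves the lemma.

Suppose that $z$ and $az$ both lie in $D$. Then $z(x_i,\ell_i) > 0$ and
$z(a^{-1}x_j,\ell_j) > 0$ for some $i$ and $j$. These are open conditions, so
they also hold for some $z_g$. As every member of $\mathcal N$ dominates
$\ell_0$, we get
\[
\hat\ell_0(x_i^{-1}g) < \tfrac12 \quad\text{and}\quad
\hat\ell_0(x_j^{-1}ag) < \tfrac12.
\]
Hence $\hat\ell_0(x_j^{-1}ax_i) < 1$. It follows that
$x_j(t)^{-1} a\, x_i(t) \in U$ for some $t$, as claimed.
\end{proof}

The next proof moves one copy of a compact set onto another by two shears, in
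the manner of Klee's trick~\cite{klee}. This is why we work with $L \times L$,
and with the path-connected group $B$ in place of $A$.

\begin{theorem}\label{near}
Any two escaping subsets $P$ and $Q$ of a topological group $A$ are near in some
topological group $H_0 \supseteq A$. If $A$ is second countable, then $H_0$ can
be taken to be Polish.
\end{theorem}
\begin{proof}
Take $H_0$ from Construction~\ref{bumps}, and let $V$ be a neighbourhood in
$H_0$. There is a compact $C \subseteq L$ such that $V$ contains every
homeomorphism fixing $C \times C$ pointwise. This is because such a
homeomorphism preserves the complement of $C \times C$, and these complements
form a base of neighbourhoods of $\infty$.

Choose a continuous function $\chi : L \to [0,1]$ which equals $1$ on $C$ and
has compact support $D$. Take $p$ and $q$ from Lemma~\ref{displace}, and a path
$s : [0,1] \to B$ from $1$ to $qp^{-1}$. The formulas
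\[
v_1(y,z) = \bigl(y,\ s(\chi(p^{-1}y))\,z\bigr), \qquad
v_2(y,z) = \bigl(s(\chi(q^{-1}z))\,y,\ z\bigr)
\]
define homeomorphisms of $L \times L$, and hence elements of $H_0$.

Let $y, z \in C$. Then $p^{-1}y$ and $q^{-1}z$ lie outside $D$, so $v_1$ and
$v_2$ fix $(y,z)$. Moreover,
\[
v_2 v_1 (py, pz) = v_2(py, qz) = (qy, qz).
\]
Thus $v = v_2 v_1$ and $w = p^{-1}v^{-1}q$ both fix $C \times C$ pointwise. They
therefore lie in $V$, and $q = vpw$.
\end{proof}

\section{Collapsing groups}\label{collapsing}

We now look for suitable pairs of sets. A group is \emph{SIN} if it has a base
of conjugation-invariant neighbourhoods; abelian groups are examples. It is
\emph{non-archimedean} if it has a base of open subgroups; subgroups of
$S_\infty$ are examples. Following Rosendal~\cite[Definition 2.1]{boundedness},
a group is \emph{feebly locally compact} if it has a neighbourhood $U$ such that
for every neighbourhood $V$ there is a finite $F$ with $U \subseteq FVF$. In our
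terms, this says that some neighbourhood is not escaping.

\begin{theorem}\label{main}
Let $A$ be a topological group that is not precompact. Suppose that at least one
of the following holds.
\begin{enumerate}[(i)]
\item $A$ is locally compact.
\item $A$ is SIN.
\item $A$ has an unbounded length function.
\item $A$ is a direct product of two non-trivial topological groups.
\item $A$ is not feebly locally compact.
\item $A$ is second countable and not Roelcke precompact.
\item $A$ is second countable and non-archimedean.
\end{enumerate}
Then there are Hausdorff groups $G$ and $H$, containing $A$ as a closed
subgroup, such that $G \ast_A H$ is indiscrete. If $A$ is Polish, then both $G$
and $H$ can be taken to be $\Iso(\U)$.
\end{theorem}

Recall that a locally compact or Polish group is precompact only if it is
compact.

\begin{proof}
In cases (i)--(v) we find escaping sets $P$ and $Q$ that are apart in $A$. This
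suffices by Theorems~\ref{near} and~\ref{criterion}. Call a sequence $(b_n)$
\emph{$V$-separated} if $b_n \notin V b_m V$ for all $m \ne n$. Its even-indexed
terms and its odd-indexed terms then form two sets that are apart in $A$.

(i) Let $V$ be a compact symmetric neighbourhood. As $A$ is not compact, we can
choose a $V$-separated sequence recursively. Since $b_m^{-1}b_n \notin V$ for
$m \ne n$, a compact set contains only finitely many terms. This applies to each
set $FVF$ with $F$ finite, so the even and odd terms both form escaping sets.

(ii) Choose a symmetric conjugation-invariant neighbourhood $V$ such that $A$ is
not covered by finitely many left translates of $V^2$. Since $VbV = bV^2$, we
can choose a $V$-separated sequence recursively. Each set $xVy = xyV$ contains
at most one term, so again the even and odd terms form escaping sets.

(iii) Let $\ell$ be unbounded, put $V = \{\ell < 1\}$, and choose $(b_n)$ with
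$\ell(b_{n+1}) > \ell(b_n) + 2$. This sequence is $V$-separated. Since $\ell$ is
bounded on each $FVF$, its even and odd terms form escaping sets.

(iv) Write $A = A_1 \times A_2$ with $A_1$ not precompact, and choose $b \ne 1$
in $A_2$. A theorem of Uspenskij and Solecki says that a topological group is
precompact if for every neighbourhood $U$ it equals $FUF$ for some finite $F$;
see \cite[Section 1]{minimal} and~\cite{solecki}. Thus $A_1$ is an escaping
subset of itself, with some witness $U$. The sets $P = A_1 \times \{1\}$ and
$Q = A_1 \times \{b\}$ are escaping, with witness $U \times A_2$. They are apart
because their projections to $A_2$ are distinct points.

(v) Here every neighbourhood is escaping. In particular $A$ is escaping, with
some witness $U$. Then $Q = A \setminus U$ is escaping too, since
$U \subseteq FUF$ whenever $1 \in F$. Let $P$ be a neighbourhood with
$P^3 \subseteq U$. It is escaping, and it is apart from $Q$ because $P^3$
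misses $Q$.

(vi) Choose a symmetric neighbourhood $V$ with $A \ne VFV$ for all finite $F$,
and then a $V$-separated sequence $(b_n)$. Embed $A$ in $H_0 = \Iso(\U)$. The
Roelcke uniformity of $H_0$ has a countable base, and it is precompact by
Theorem~\ref{uspenskij}~(iii). After passing to a subsequence, we may therefore
assume that $(b_n)$ is Cauchy for this uniformity. Its even and odd terms are
then near in $H_0$ and apart in $A$, so Theorem~\ref{criterion} applies.

(vii) By (vi), we may assume that $A$ is Roelcke precompact. By (v), it is
enough to show that every open subgroup $B$ is escaping. As $A$ is not
precompact, it has an open subgroup $B_0$ of infinite index. Roelcke
precompactness implies that $B$ has finitely many orbits on $A/B_0$. So only
finitely many points of $A/B_0$, say $m$, have a finite $B$-orbit. Let $V$ be
the pointwise stabiliser in $A$ of some $m+1$ points of $A/B_0$; it is open.

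For every $y \in A$, the group $y^{-1}Vy$ fixes a point with infinite $B$-orbit.
Hence $B \cap y^{-1}Vy$ has infinite index in $B$. Each set $B \cap xVy$ is
empty or a left coset of this subgroup. By B.~H.~Neumann's
lemma~\cite{neumann}, no group is a finite union of cosets of subgroups of
infinite index. Thus $B \not\subseteq FVF$ for every finite $F$.
\end{proof}

\begin{example}
Case (v) covers the unitary group of an infinite-dimensional Hilbert space with
the strong operator topology, although this group is Roelcke precompact. Every
neighbourhood contains the pointwise stabiliser $B$ of a subspace of some finite
dimension $n$. The group $B$ contains a net $(b_i)$ converging weakly to the
orthogonal projection $\Pi$ onto that subspace. Take orthonormal vectors
$e_0, \ldots, e_n$, and let $V$ consist of the unitaries that move each of them
by less than $1/(2n+2)$.

If $B \subseteq FVF$ with $F$ finite, then $x b_i y \in V$ along a subnet, for
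some fixed unitaries $x$ and $y$. The matrix
$(\langle x \Pi y e_k, e_l \rangle)_{k,l}$ then differs from the identity by at
most $1/(2n+2)$ in each entry, so it is invertible. This contradicts the fact
that $\Pi$ has rank $n$. Hence $B$ is escaping.
\end{example}

\section{Permutations and conjugacy}\label{conjugacy}

For $A = \Z$ there is an explicit indiscrete pushout, whose analysis needs only
Lemma~\ref{transfer}.

\begin{example}\label{permutations}
Let $G = \Sym(\Omega)$ with $\Omega$ countably infinite, and let $H = \Sym(\Z)$,
both with the topology of pointwise convergence. Let $a = \tau c \in G$, where
$\tau$ is a transposition, $c$ is an infinite cycle disjoint from $\tau$, and
$a$ has infinitely many fixed points. Let $b \in H$ be the shift
$k \mapsto k+1$. Each of $a$ and $b$ generates a discrete infinite cyclic group.
Identify these groups by $a = b$. We claim that $G \ast_\Z H$ is indiscrete.

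The even powers and the odd powers of $b$ are near in $H$. Indeed, let
$E \subseteq \Z$ be finite, and choose an even $n$ such that $E+n$ and $E+n+1$
both miss $E$. There is a permutation $v$ which fixes $E$ pointwise and sends
$k+n$ to $k+n+1$ for $k \in E$. Then $w = b^{-n}v^{-1}b^{n+1}$ also fixes $E$
pointwise, and $b^{n+1} = v b^n w$.

Now take a compatible pair $(f,f')$, a length function $\norm{\cdot}$ on its
codomain, and $\varepsilon > 0$. Choose a finite $F \subseteq \Omega$ with
$\norm{\cdot} \le \varepsilon$ on the pointwise stabiliser $G_F$. Since $a$ has
infinitely many fixed points, some $\gamma \in G$ fixes the support of $\tau$
pointwise and moves the support of $c$ off $F$. Thus
$\gamma a^n \gamma^{-1} \in \tau^n G_F$ for all $n$. This element has length at
most $\varepsilon$ when $n$ is even, and at least $\norm{\tau} - \varepsilon$
when $n$ is odd. Lemma~\ref{transfer} gives $\norm{\tau} \le 3\varepsilon$.

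It follows that $f(\tau) = 1$. The transpositions generate a dense subgroup of
$G$, so $f$ is trivial, and hence $f'(b) = 1$. The commutator of $b$ with the
transposition $(0\ 1)$ is a $3$-cycle, and the $3$-cycles generate a dense
subgroup of $H$. So $f'$ is trivial as well.
\end{example}

For abstract groups, the HNN construction makes any two isomorphic subgroups
conjugate in a larger group. Slutsky~\cite{slutsky} determined when the
analogous statement holds within the class of metrisable SIN groups. Our results
give an obstruction that persists when the larger group is an arbitrary
topological group.

\begin{theorem}\label{hnn}
Let $A$ be a Polish group satisfying the hypotheses of Theorem~\ref{main}. There
are embeddings $\alpha, \beta : A \to \Iso(\U)$ with the following property. If
$f : \Iso(\U) \to K$ is a non-trivial continuous homomorphism, then no
continuous endomorphism $\theta$ of $K$ satisfies $\theta f \alpha = f \beta$.
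In particular, $\alpha$ and $\beta$ are not conjugate in any topological group
containing $\Iso(\U)$. For $A = \Z$, the same holds with $S_\infty$ in place of
$\Iso(\U)$.
\end{theorem}
\begin{proof}
Let $\alpha$ and $\beta$ be the embeddings from Theorem~\ref{main} or
Example~\ref{permutations}. If such a $\theta$ existed, then $(\theta f, f)$
would be a non-trivial compatible pair.
\end{proof}

Two elements of a Polish group are \emph{topologically similar} if they generate
isomorphic topological groups. Rosendal~\cite{similarity} observes that this is
necessary for them to become conjugate in a larger Polish group. The
permutations $a$ and $b$ of Example~\ref{permutations} show that it is not
sufficient. They also show that no universal Polish group has the property that
every isomorphism between its discrete cyclic subgroups extends to a continuous
automorphism.

\section{Outlook}\label{outlook}

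Our method does not apply when $A$ is precompact. Two sets that are apart in
such a group have disjoint closures in its compact completion, so they are apart
in every overgroup. We make no claim about that case. Among locally compact
groups, and among SIN groups, it is the only case that Theorem~\ref{main} leaves.

For Polish groups there is one further gap. A non-compact Polish group that is
not collapsing must be both Roelcke precompact and feebly locally compact. We
know of no non-compact Polish group with these two properties, and the proof of
case (vii) shows that there is no non-archimedean one. Rosendal~\cite{boundedness}
has constructed feebly locally compact Polish groups that are not locally
compact, so an argument closing the gap would have to use both properties.

Finally, one can restrict the factors. Example~\ref{permutations} takes place
among permutation groups, while the rescaling construction uses real-valued
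distances. It would be interesting to know which groups $A$ admit an indiscrete
pushout whose factors are non-archimedean, or are subgroups of unitary groups.

\begin{thebibliography}{HM58}

\bibitem[Gra50]{graev}
M.~I. Graev, \emph{On free products of topological groups},
Izv. Akad. Nauk SSSR Ser. Mat. \textbf{14} (1950), 343--354.

\bibitem[HM58]{hm}
S.~Hartman and J.~Mycielski, \emph{On the imbedding of topological groups into
connected topological groups}, Colloq. Math. \textbf{5} (1958), 167--169.

\bibitem[Kat88]{katetov}
M.~Kat\v{e}tov, \emph{On universal metric spaces}, General topology and its
relations to modern analysis and algebra VI (Prague, 1986), Heldermann, Berlin,
1988, 323--330.

\bibitem[KM85]{katz-morris}
E.~Katz and S.~A. Morris, \emph{Free products of topological groups with
amalgamation}, Pacific J. Math. \textbf{119} (1985), 169--180.

\bibitem[KM82]{khan-morris}
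M.~S. Khan and S.~A. Morris, \emph{Free products of topological groups with
central amalgamation I, II}, Trans. Amer. Math. Soc. \textbf{273} (1982),
405--432.

\bibitem[Kle55]{klee}
V.~L. Klee, \emph{Some topological properties of convex sets},
Trans. Amer. Math. Soc. \textbf{78} (1955), 30--45.

\bibitem[Neu54]{neumann}
B.~H. Neumann, \emph{Groups covered by permutable subsets},
J. London Math. Soc. \textbf{29} (1954), 236--248.

\bibitem[Nic86]{nickolas}
P.~Nickolas, \emph{Free products of topological groups with a closed subgroup
amalgamated}, J. Austral. Math. Soc. Ser. A \textbf{40} (1986), 414--420.

\bibitem[Ros09]{similarity}
C.~Rosendal, \emph{The generic isometry and measure preserving homeomorphism are
conjugate to their powers}, Fund. Math. \textbf{205} (2009), 1--27.
arXiv:0711.1351.

\bibitem[Ros13]{boundedness}
C.~Rosendal, \emph{Global and local boundedness of Polish groups},
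Indiana Univ. Math. J. \textbf{62} (2013), 1621--1678. arXiv:1203.6047.

\bibitem[Slu14]{slutsky}
K.~Slutsky, \emph{Graev metrics on free products and HNN extensions},
Trans. Amer. Math. Soc. \textbf{366} (2014), 6353--6395. arXiv:1111.1538.

\bibitem[Sol00]{solecki}
S.~Solecki, \emph{Actions of non-compact and non-locally compact Polish groups},
J. Symbolic Logic \textbf{65} (2000), 1881--1894.

\bibitem[Usp94]{epi}
V.~V. Uspenskij, \emph{The epimorphism problem for Hausdorff topological
groups}, Topology Appl. \textbf{57} (1994), 287--294.

\bibitem[Usp08]{minimal}
V.~V. Uspenskij, \emph{On subgroups of minimal topological groups},
Topology Appl. \textbf{155} (2008), 1580--1606. arXiv:math/0004119.

\end{thebibliography}
\end{document}
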